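\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\BPP}{\mathbf{BPP}}
\newcommand{\BQP}{\mathbf{BQP}}
\newcommand{\EQP}{\mathbf{EQP}}
\newcommand{\PP}{\mathbf{PP}}
\newcommand{\IP}{\mathbf{IP}}
\newcommand{\AWPP}{\mathbf{AWPP}}
\newcommand{\GapP}{\mathbf{GapP}}
\newcommand{\PSPACE}{\mathbf{PSPACE}}
\newcommand{\EXP}{\mathbf{EXP}}
\newcommand{\NEXP}{\mathbf{NEXP}}
\newcommand{\AEXP}{\mathbf{AEXP}_{\mathrm{poly}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Sip}{\mathrm{Sip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\amp}[1]{\langle 0|#1|0\rangle}

\def\qed{\quad\vrule height8pt width4pt depth1.5pt \bigbreak}

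\begin{document}
\title{\Large\bf Quantum Polynomial Time Can Reach Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\subsection*{\centering Abstract}
{\em
We use generic oracle constructions and the arithmetic of quantum
amplitudes to show that $\BQP$ can be as large as exponential time
whether the polynomial-time hierarchy is trivial or infinite.
\begin{itemize}
\item Relative to some oracle, $\P=\NP$ and $\BQP=\EXP=\NEXP$.
\item Relative to some oracle, the polynomial-time hierarchy is
  infinite and $\BQP=\EXP=\NEXP$.
\item In both worlds the quantum machines need no error: $\EQP$
  contains everything computable in exponential time with polynomially
  many alternations.
\end{itemize}
The first two results settle open questions of Aaronson, Ingram and
Kretschmer, who obtained $\P^{\#\P}$ in place of $\EXP$.
}

\section{Introduction}

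A classical computer can simulate a quantum computer in exponential
time. Few people believe that quantum computers can do everything in
exponential time, yet we cannot prove $\BQP\neq\EXP$ or even
$\BQP\neq\NEXP$. Probabilistic computation has the same trouble, and
Heller~\cite{Hel} gave an oracle relative to which $\BPP=\NEXP$. But for
$\BPP$ we can say something. It lies in the polynomial-time
hierarchy~\cite{Lau}, so if $\P=\NP$ then $\BPP=\P\neq\EXP$. This
argument relativizes.

Would $\P=\NP$ keep $\BQP$ below $\EXP$ as well? Aaronson, Ingram and
Kretschmer~\cite{AIK} put this question among the basic contrasts
between $\BQP$ and $\BPP$. Building on the oracle of Raz and
Tal~\cite{RT} that places $\BQP$ outside the hierarchy, they made
$\BQP=\P^{\#\P}$ in one world where $\P=\NP$ and in another where the
hierarchy is infinite. They left open whether either world can have
$\BQP=\EXP$.

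We show that both can. The equality holds even for the error-free class
$\EQP$, and it extends past $\NEXP$ to exponential time with polynomially
many alternations. Since $\BQP\subseteq\EXP$ relative to every oracle,
$\BQP$ cannot be made any larger. In particular a proof of
$\BQP\neq\NEXP$ needs nonrelativizing techniques even if it may assume
$\P=\NP$.

Our approach resembles that of Fortnow and Rogers~\cite{FR}, who reached the
opposite extreme of $\P=\BQP$ with an infinite hierarchy. They treat a
quantum amplitude as a $\GapP$ function, a difference of two counts over
a fixed denominator. They then join an oracle that causes a collapse to
an oracle built by forcing. Our construction has two similar features. Each answer of an
exponential-time machine will be stored as the exact value of an
amplitude, which we can tune because its numerator is an integer. The
stored answers are chosen by forcing and joined to an oracle that makes
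$\P=\NP$.

The difficulty is self-reference. A $\P^{\#\P}$ machine asks short
queries, so its answers can be stored beyond its reach. An
exponential-time machine can query the very place where its own answer is
stored. Heller's method freezes the few strings queried along one
computation path. That method fails here, because a single query to the
$\P=\NP$ part of the oracle may depend on all the bits we want to set.

We freeze nothing. Instead we guess all $2^m$ answers for inputs of length
$m$, and we keep the statement ``the guess is right'' as a requirement on
the unfinished part of the oracle. A constant-depth or shallow circuit can
check this statement, and for some guess it has probability at least
$2^{-2^m}$ over a random completion of the oracle. Our main combinatorial
result says that we can write any guess into the oracle while losing only
a constant factor in this probability. The bound of Raz and Tal has an
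additive error far larger than $2^{-2^m}$, so we need a multiplicative
form of it.

The closest earlier collapse, apart from those of~\cite{AIK}, is due to
Beigel and Maciel~\cite{BM}. They used the circuit lower bound for parity
to get $\P=\NP$ and $\oplus\P=\EXP$, and the idea of turning circuit lower
bounds into such collapses is theirs. Storing answers in instances of
Aaronson's Forrelation problem~\cite{Aar} is the idea of~\cite{AIK}. Our
analysis of Forrelation follows Wu's version~\cite{Wu} of the proof of Raz
and Tal. Oral and Podder~\cite{OP} recently gave an oracle that puts
$\EQP$ outside both the hierarchy and $\IP$, also using instances confined
to exact levels. Our proofs do not rely on their result.

\section{Definitions}

\subsection{Preliminaries}

We write $\Sigma=\{0,1\}$ and take logarithms in base two. The
\emph{join} of two languages is
$A\oplus B=\{0z\mid z\in A\}\cup\{1z\mid z\in B\}$. The variables of
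circuits take the values $\pm1$, with $-1$ standing for true. Circuits
output $0$ or $1$. Probabilities are over uniformly random variables
unless we name another distribution.

\subsection{Models of computation}

An oracle machine that runs for $t$ steps may query any string of length
at most $t$. Thus $\EXP$ and $\NEXP$ machines may ask exponentially long
queries. Fix an enumeration $M_1,M_2,\ldots$ of the alternating oracle
Turing machines in which each step makes at most one binary choice or one
query.

\begin{definition}
A language is in $\AEXP^X$ if some alternating machine with oracle $X$
accepts it in time $2^{q(|x|)}$ with at most $q(|x|)$ alternations, for
some polynomial $q$.
\end{definition}

Let $K^X$ be the set of strings $y=1^i0x10^j$ such that $M_i^X$ accepts
$x$ when every branch that exceeds $2^{|y|}$ steps or $|y|$ alternations
is made to reject. By padding, every language in $\AEXP^X$ reduces to
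$K^X$ in polynomial time. We may take the strings produced by the
reduction to be longer than any given constant.

\subsection{Quantum Computation}

Our quantum machines are polynomial-time uniform families of circuits
made of NOT, Toffoli, Hadamard and query gates. A language is in $\BQP$ if
such a machine decides it with error at most $1/3$, and in $\EQP$ if such
a machine decides it with no error. Allowing more gates could only
enlarge $\EQP$. For every oracle $X$,
\begin{equation}\label{chain}
\EQP^X\subseteq\BQP^X\subseteq\EXP^X\subseteq\NEXP^X\subseteq\AEXP^X.
\end{equation}

These gates can perform any efficient classical reversible computation
and can flip the sign of the basis states that satisfy an efficient test.
We leave out of our notation any work qubits that start and finish at
zero.

We use amplitude amplification~\cite{BHMT} in the following form. Suppose
$\amp{V}=\sin\theta$. Let $R_0=I-2|0\rangle\langle0|$ and
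$Q=-VR_0V^{-1}R_0$. Then
\begin{equation}\label{grover}
\amp{Q^kV}=\sin((2k+1)\theta).
\end{equation}
To apply $Q$ under the control of another qubit, it suffices to control
the sign and the two copies of $R_0$.

\subsection{Classical Circuits}

A \emph{circuit} has AND and OR gates of unbounded fan-in and finitely
many inputs. Negations are free, and the \emph{size} is the number of
gates. The following translation is essentially that of Furst, Saxe and
Sipser~\cite{FSS}.

\begin{lemma}[Furst-Saxe-Sipser]
\label{fss}
Fix an input to an alternating oracle machine limited to $t$ steps and $a$
alternations. Whether it accepts is computed, from the oracle's answers on
strings of length at most $t$, by a circuit of size at most $2^{t+2}$ and
depth at most $2(a+1)$.
\end{lemma}

Proof. A \emph{history} lists the choices and oracle answers along an
initial part of a branch. There are fewer than $2^{t+1}$ histories. The
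alternations divide each branch into at most $a+1$ phases. Suppose an
existential phase begins at history $h$. Then $h$ is accepting exactly
when, for some $h'$ at which this phase ends, the answers between $h$ and
$h'$ are correct and $h'$ is accepting. This is an OR of ANDs. A universal
phase gives the dual formula. We use at most two gates for each history.
\qed

An \emph{$r$-random restriction} leaves each variable free with
probability $r$ and otherwise sets it to a random sign, independently for
each variable. Every circuit $F$ agrees with a unique multilinear real
polynomial. Let $L(F)$ be the sum of the absolute values of its
coefficients of degree two. The first part of the next theorem comes from
iterating H{\aa}stad's switching lemma~\cite{Has} (see~\cite{Bea}). The
second part is due to Tal~\cite{Tal}.

\begin{theorem}[H{\aa}stad, Tal]
\label{ac0}
There is a constant $c\geq1$ with the following property. Let $F$ have
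size at most $S$ and depth at most $d$, where $S\geq2$ and $d\geq1$, and
let $\Lambda=(c\log S)^d$.
\begin{enumerate}
\item With probability at least $1-1/S$, a $(1/\Lambda)$-random
  restriction of $F$ has a decision tree of depth at most $\Lambda$.
\item $L(F)\leq\Lambda^2$.
\end{enumerate}
\end{theorem}

\subsection{Codewords}

Throughout, $m$ is at least a constant $m_0$, which we take large enough
for the estimates below. For a given $m$ put
\[
S_m=2^{2^{m^2}},\qquad n=m^5,\qquad N=2^{2n},\qquad J=2^{4n},\qquad
T=2^{7n},
\]
and let $\eps$ be the power of two with $64n\leq1/\eps<128n$. Let $H$ be
the matrix of the Hadamard transform on $2n$ qubits. It is symmetric and
orthogonal, with entries $\pm2^{-n}$. The \emph{forrelation} of
$f,g\in\{\pm1\}^N$ is $\varphi(f,g)=f^{\top}Hg/N$, a number in $[-1,1]$.

\begin{definition}
A \emph{block} of level $m$ is a tuple $w=(f_1,g_1,\ldots,f_J,g_J,u)$
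with $f_j,g_j\in\{\pm1\}^N$ and $u\in\{\pm1\}^T$. Its \emph{value} is
\[
\val(w)=\frac1J\sum_{j=1}^J\varphi(f_j,g_j)+\frac1T\sum_{i=1}^Tu_i.
\]
The block is a \emph{codeword} for the bit $b$ if $\val(w)=b\eps$.
\end{definition}

We call $u$ the \emph{tail} of the block. Since $T=2^nJN$, the number
$T\cdot\val(w)$ is a sum of $JN^2+T$ signs. So it is a $\GapP$ function
relative to the block, and it is always even. Flipping one bit of the tail
changes it by exactly two. The targets $0$ and $\eps T$ are even integers
too.

\subsection{Generic oracles}
\label{generic}

An \emph{assignment} $\omega$ chooses a block $w_y$ of level $|y|$ for
every string $y$ with $|y|\geq m_0$. It determines a language $A(\omega)$,
the set of strings $1^m0yi$ such that $|y|=m$, $|i|=7m^5+1$ and bit number
$i$ of $w_y$ exists and is $-1$.

Generic oracles are usually built from conditions that fix finitely many
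bits. Ours also carry a promise about the bits not yet fixed.

\begin{definition}
A \emph{condition} of \emph{height} $m$ is a pair $(\sigma,E)$ such that
\begin{itemize}
\item $\sigma$ fixes all blocks of level less than $m$, and
\item $E$ is a circuit on the bits of the other blocks, of size at most
  $S_{m-1}$ and depth at most $(m-1)^2$, that accepts with probability at
  least $2^{-2^{m+1}}$.
\end{itemize}
\end{definition}

An assignment \emph{satisfies} $(\sigma,E)$ if it agrees with $\sigma$ and
$E$ accepts it. A condition \emph{forces} a statement if the statement
holds for every assignment that satisfies the condition. One condition
\emph{extends} another if every assignment satisfying the first satisfies
the second. The \emph{trivial} condition has height $m_0$, fixes nothing,
and has an $E$ that always accepts.

Suppose we have conditions of heights $m_0,m_0+1,\ldots$, each extending
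the one before. Their first components together define an assignment
$\omega$, the \emph{limit}. The limit satisfies every condition
$(\sigma,E)$ in the chain. Indeed some later condition fixes all of the
finitely many bits that $\sigma$ and $E$ mention. Any assignment that
satisfies this later condition satisfies $(\sigma,E)$ and agrees with
$\omega$ on those bits, and such assignments exist.

\section{Coding with Amplitudes}

In this section we show that codewords can be planted in any event that
has a shallow circuit and is not too rare, and that a quantum machine can
read them without error.

\begin{theorem}
\label{plant}
Let $F$ be a circuit of size at most $S_m$ and depth at most $m^2$. Let its
variables be the bits of the blocks $w=(w_y)_{|y|=m}$ together with some
further variables $v$. Suppose $F$ accepts with probability
$p\geq2^{-2^{m+2}}$. Then for any bits $(b_y)_{|y|=m}$ there is a $w$ such
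that each $w_y$ is a codeword for $b_y$ and
\[\Pr_v(F(w,v)=1)\geq p/16.\]
\end{theorem}

We need two lemmas. The first gets the value of each block nearly right.
What matters in its statement is that the number of groups is unlimited.

\begin{lemma}
\label{forr}
There is a distribution $\mathcal F$ on pairs $(f,g)$ with the following
properties.
\begin{enumerate}
\item $|\E_{\mathcal F}\,\varphi(f,g)-\eps|\leq2^{-2n}$.
\item Let $F$ be a circuit of size at most $S_m^2$ and depth at most
  $m^2+1$. Draw any number of disjoint groups of $2N$ of its variables
  independently from $\mathcal F$, and draw the other variables uniformly.
  Then the probability that $F$ accepts is within $1/8$ of the probability
  that it accepts a uniform input.
\end{enumerate}
\end{lemma}

The second gives us room to make the values exactly right. Put
$\delta=2^{-n}$.

\begin{lemma}
\label{safe}
Let $F$ be a circuit of size at most $S_m$ and depth at most $m^2$. Choose
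an input $u$ uniformly. Independently, put each variable into a set $Y$
with probability $8\delta$. Then $F$ accepts every input that agrees with
$u$ outside $Y$ with probability at least
\[\frac12\left(\Pr(F(u)=1)-\frac1{S_m}\right).\]
\end{lemma}

Proof of Theorem~\ref{plant}. Consider the following experiment. For each
$y$ with $b_y=1$, draw the $J$ pairs of $w_y$ independently from
$\mathcal F$. Draw the pairs of the other blocks, all the tails and $v$
uniformly. Let $p'$ be the probability that $F$ accepts.

First we show that $p'\geq p/4$. Let $k=\lceil1/p\rceil\leq2/p$, and let
$F'$ be the OR of $k$ copies of $F$ on disjoint sets of variables. It has
size at most $kS_m+1\leq S_m^2$ and depth at most $m^2+1$. On a uniform
input it accepts with probability $1-(1-p)^k\geq1-1/e$. When each copy
gets an independent outcome of our experiment, it accepts with probability
at most $kp'$. Lemma~\ref{forr} gives $kp'\geq1-1/e-1/8\geq1/2$, and so
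$p'\geq p/4$.

Next put each position of each tail into a set $Y$ independently with
probability $8\delta$. Call the outcome \emph{safe} if $F$ accepts however
we set the positions in $Y$. Apply Lemma~\ref{safe} to the tails for each
setting of the pairs and of $v$, and average. The outcome is safe with
probability at least $p/8-1/S_m$.

Call the outcome \emph{good} if every block $w_y$ has these three
properties.
\begin{enumerate}
\item The average of $\varphi(f_j,g_j)$ over $j$ is within $\delta$ of
  $b_y\eps$.
\item The average of the tail is within $\delta$ of $0$.
\item $Y$ contains at least $\delta T$ positions where the tail is $1$ and
  at least $\delta T$ where it is $-1$.
\end{enumerate}
A uniform pair has expected forrelation $0$. So by Lemma~\ref{forr} the
expectation of the first average is within $\delta/2$ of $b_y\eps$. By
Hoeffding's inequality the first property fails with probability at most
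$2e^{-J\delta^2/8}$ and the second with probability at most
$2e^{-T\delta^2/2}$. When the second holds, the tail has at least $T/4$
positions of each sign, and we expect at least $2\delta T$ of each sign in
$Y$. By the Chernoff bound the third property then fails with probability
at most $2e^{-\delta T/4}$. In all, the outcome fails to be good with
probability at most $6\cdot2^m\exp(-2^{2n}/8)\leq1/S_m$.

Hence the outcome is safe and good with probability at least
$p/8-2/S_m\geq p/16$. Goodness does not depend on $v$, and $v$ is
independent of the blocks and of $Y$. So we can fix the blocks and $Y$ in
such a way that the outcome is good, and is safe for at least a $p/16$
fraction of the $v$.

Now $T\cdot\val(w_y)$ and $Tb_y\eps$ are even integers that differ by at
most $2\delta T$. Flipping at most $\delta T$ tail bits of the appropriate
sign makes them equal, and $Y$ contains enough such bits. Do this for every
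$y$. Each block is now the required codeword, and $F$ still accepts for
every $v$ that was safe. \qed

For both lemmas we apply Theorem~\ref{ac0} with $S=S_m^2$ and $d=m^2+1$.
This gives
\begin{equation}\label{lambda}
\Lambda=(c\,2^{m^2+1})^{m^2+1}\leq2^{2m^4},\qquad\mbox{and so}\qquad
\delta\Lambda^2\leq1/32.
\end{equation}

Proof of Lemma~\ref{forr}. We follow Wu~\cite{Wu}, but give each group its
own stopping time. Let $X_t$ be a standard Brownian motion in
$\mathbb R^N$ started at the origin. Let $\tau$ be the first time that some
coordinate of $(X_t,HX_t)$ has absolute value $1/2$, or $\eps$ if that is
smaller. To draw $(f,g)$ from $\mathcal F$, run this process and then
choose $2N$ independent signs whose means are the coordinates of
$(X_\tau,HX_\tau)$.

Since $H^2=I$ and $\|X_t\|^2-Nt$ is a martingale,
\[\E\,\varphi(f,g)=\E\,\|X_\tau\|^2/N=\E\,\tau.\]
Each of the $2N$ coordinates is a standard one-dimensional Brownian motion.
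It reaches $\pm1/2$ by time $\eps$ with probability at most
$2e^{-1/(8\eps)}\leq2e^{-8n}$. So $\Pr(\tau<\eps)\leq4Ne^{-8n}\leq2^{-2n}$,
which proves the first part.

For the second part let $h$ be the multilinear polynomial of $F$. Define a
process $Z_t$ with one coordinate for each variable of $F$. On each group
it is an independent copy of $(X_t,HX_t)$, halted at that copy's own time
$\tau$. On the other variables it stays at $0$. Then $Z_t$ is a martingale
that never leaves the cube of points with all coordinates in $[-1/2,1/2]$.
By multilinearity, the two probabilities we must compare are
$\E\,h(Z_\eps)$ and $h(0)$.

Let $\kappa_{ab}(t)$ be the rate of covariation of two distinct coordinates
$a$ and $b$. If they lie in opposite halves of one group that has not yet
halted, then $\kappa_{ab}(t)$ is an entry of $H$. Otherwise it is zero. In
all cases $|\kappa_{ab}(t)|\leq\delta$. We have $\partial_a^2h=0$ for every
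$a$, so It\^o's formula gives
\begin{equation}\label{ito}
\E\,h(Z_\eps)-h(0)
=\E\int_0^\eps\sum_{a<b}\kappa_{ab}(t)\,\partial_a\partial_bh(Z_t)\,dt.
\end{equation}

We bound the derivatives at a point $z$ of the cube by a device of
Chattopadhyay, Hatami, Hosseini and Lovett~\cite{CHHL}. Choose a
restriction $\rho$ that, independently for each $a$, leaves variable $a$
free with probability $1/2$ and sets it to $\pm1$ with probability
$1/4\pm z_a/2$. Let $h_\rho$ be the polynomial of the restricted circuit.
By multilinearity $\E_\rho\,h_\rho(\xi)=h(z+\xi/2)$ for all $\xi$. Taking
two derivatives at $\xi=0$ gives
$\partial_a\partial_bh(z)=4\,\E_\rho\,\partial_a\partial_bh_\rho(0)$. The
number $\partial_a\partial_bh_\rho(0)$ is a coefficient of degree two, so
Theorem~\ref{ac0} yields
\[\sum_{a<b}|\partial_a\partial_bh(z)|\leq4\Lambda^2.\]
By~(\ref{lambda}), the right side of~(\ref{ito}) has absolute value at most
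$4\eps\delta\Lambda^2\leq1/8$. \qed

Proof of Lemma~\ref{safe}. Choose $Y$ in two steps. First put each variable
into a set $P$ with probability $1/\Lambda$. Then keep each member of $P$
with probability $8\delta\Lambda$. Fixing the variables outside $P$
according to $u$ is a $(1/\Lambda)$-random restriction. By
Theorem~\ref{ac0}, with probability at least $\Pr(F(u)=1)-1/S_m$ we have
both that $F(u)=1$ and that the restricted circuit has a decision tree of
depth at most $\Lambda$. In that case fix such a tree and follow the path
of $u$. The second step keeps one of the variables on this path with
probability at most $8\delta\Lambda^2\leq1/2$. If it keeps none, every input
that agrees with $u$ outside $Y$ follows the same path and is accepted.
\qed

\subsection{Decoding Without Error}

Because the value of a codeword is known exactly, we can read it exactly.

\begin{theorem}
\label{decode}
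There is a polynomial-time quantum machine with the following property. On
input $y$ and with oracle $A(\omega)$, if $w_y$ is a codeword for $b$ then
the machine outputs $b$ with probability one.
\end{theorem}

Proof. First we build a circuit $V$ with $\amp{V}=\val(w_y)/2$. It acts on
one control qubit and $7n$ further qubits, and it begins and ends with a
Hadamard gate on each. If the control is $1$, it multiplies $|i\rangle$ by
$u_i$. If the control is $0$, it reads the first $6n$ qubits as a pair
$(j,i)$ with $j\leq J$ and $i\leq N$. It multiplies by $g_j(i)$, applies $H$
to the register holding $i$, and multiplies by $f_j(i)$. The two branches
contribute half of each of the two terms of $\val(w_y)$.

The controlled $H$ needs no new gates. Treat the $2n$ qubits in turn. Swap
the qubit with a spare qubit if the control is $1$, apply a Hadamard gate,
and undo the swap. When the control is $1$, the spare qubit receives an
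even number of Hadamard gates and nothing changes.

So $\amp{V}$ is $0$ if $b=0$ and is $\alpha=\eps/2$ if $b=1$. Write
$\alpha=\sin\theta$. For some $k\leq1/\alpha$ the angle $(2k+1)\theta$ is
within $\theta$ of $\pi/2$. Hence there is a $k\leq1/\alpha$ with
\[s=\sin((2k+1)\theta)\geq3/4.\]
The number $s$ is an integer polynomial of degree $2k+1$ in $\alpha$, and
$1/\alpha$ is a power of two less than $256n$. So $s$ is a dyadic rational,
and we can find $k$ and $s$ in polynomial time. Let $\gamma_1$ be the largest
multiple of $\alpha/4$ with $\gamma_1s\leq1/2$, and let
$\gamma_2=(1/2-\gamma_1s)/\alpha$. Both are dyadic rationals with
polynomially many bits. They satisfy $0\leq\gamma_1\leq2/3$,
$0\leq\gamma_2<1/4$ and $\gamma_1s+\gamma_2\alpha=1/2$.

Now form a linear combination of circuits, as in~\cite{CW}. The circuit $W$
applies $V$ and applies Hadamard gates to a new index register. On a
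$\gamma_1$ fraction of the indices it applies $Q^k$, with $Q$ as
in~(\ref{grover}). On a $\gamma_2$ fraction it does nothing. On the rest it
flips a new flag qubit. Finally it applies Hadamard gates to the index
register again. Then
\[\amp{W}=\gamma_1\amp{Q^kV}+\gamma_2\amp{V},\]
which is $0$ if $b=0$ and $1/2=\sin(\pi/6)$ if $b=1$. One round of
amplitude amplification applied to $W$ makes this amplitude equal to $b$.
The machine outputs $1$ exactly when all the qubits are zero. \qed

\section{Exponential Time}

We show that $\P=\NP$ does not keep quantum polynomial time below
exponential time.

\begin{theorem}
\label{main}
There is an oracle relative to which $\P=\NP$ and $\BQP=\EXP=\NEXP$.
\end{theorem}

By~(\ref{chain}) this is a consequence of the following stronger statement.

\begin{theorem}
\label{strong}
There is an oracle $O$ such that $\P^O=\NP^O$ and $\EQP^O=\AEXP^O$.
\end{theorem}

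One lemma carries out every stage of the construction. It says that the
blocks of level $m$ can be made to encode the outputs of a circuit that
reads those same blocks. The extra circuit $G$ will not be needed until
Section~\ref{infinite}.

\begin{lemma}
\label{extend}
Let $(\sigma,E)$ be a condition of height $m$. Let $C$ and $G$ be circuits
on the bits of an assignment such that
\begin{itemize}
\item $C$ has size at most $2^{2^{m+2}}$, depth at most $5m$, and an output
  $C_y$ for each $y$ of length $m$, and
\item $G$ has size at most $S_{m-1}$ and depth at most $(m-1)^2$, and it
  accepts with probability at least $1/4$ given that the assignment
  satisfies $(\sigma,E)$.
\end{itemize}
Then $(\sigma,E)$ has an extension of height $m+1$ that forces $G$ to accept
and forces $w_y$ to be a codeword for $C_y$, for every $y$ of length $m$.
\end{lemma}

Proof of Theorem~\ref{strong}. Given an assignment $\omega$, let
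$O=A(\omega)\oplus B$, where $B$ is defined by a recursion in the manner of
Baker, Gill and Solovay~\cite{BGS} (compare~\cite{BM,AIK}). A string
$z=1^i0x10^j$ is in $B$ if $M_i$ has only existential states and $M_i^O$
accepts $x$ within $\sqrt{|z|}$ steps. No other strings are in $B$. Such a
computation asks only about strings shorter than $z$, so $B$ is well
defined. If $M_i$ is a nondeterministic machine with polynomial time bound
$q$, then $M_i^O$ accepts $x$ exactly when $1^i0x10^{q(|x|)^2}$ is in $B$.
Thus $\P^O=\NP^O$ no matter how we choose $\omega$.

Next we write $K^O$ as a circuit in the bits of $\omega$. Membership in
$A(\omega)$ is a variable or a constant. By Lemma~\ref{fss}, membership of
$z$ in $B$ is a circuit of depth two and size at most $2^{\sqrt{|z|}+2}$ in
the answers of $O$ on strings of length at most $\sqrt{|z|}$. Starting from
$2^m$, at most $m$ square roots bring the length below two, and $O$ has no
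strings that short. So one circuit of depth at most $2m$ and size at most
$2^{2^{m+1}+2}$ computes all answers of $O$ on strings of length at most
$2^m$. On top of it we place the circuits that Lemma~\ref{fss} gives for
the $2^m$ strings $y$ of length $m$. The result is a circuit $C$ whose output
$C_y$ tells whether $y$ is in $K^O$. Its depth is at most
$2m+2(m+1)\leq5m$, and its size is at most
\[2^{2^{m+1}+2}+2^m\cdot2^{2^m+2}\leq2^{2^{m+2}}.\]

Start with the trivial condition. At stage $m=m_0,m_0+1,\ldots$ apply
Lemma~\ref{extend} with this $C$ and with a $G$ that always accepts. Let
$\omega$ be the limit. As we saw in Section~\ref{generic}, it satisfies all
of the conditions. So for every $y$ of length at least $m_0$, the block
$w_y$ is a codeword for $1$ if $y\in K^O$ and for $0$ otherwise. By
Theorem~\ref{decode} a quantum machine with oracle $O$ decides $K^O$ on
these strings without error. Every language in $\AEXP^O$ reduces to such
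instances of $K^O$, so $\AEXP^O\subseteq\EQP^O$. The reverse containment
is~(\ref{chain}). \qed

Proof of Lemma~\ref{extend}. Substitute $\sigma$ into $C$ and $G$. For each
list of bits $b=(b_y)_{|y|=m}$ define
\[F_b=E\wedge G\wedge\bigwedge_{|y|=m}(C_y=b_y).\]
This circuit has size at most $2S_{m-1}+2^{2^{m+2}}+1\leq S_m$ and depth at
most $m^2$. The $2^{2^m}$ events $F_b$ partition the event $E\wedge G$,
which has probability at least $2^{-2^{m+1}-2}$. So we can fix a $b$ for
which $F_b$ accepts with probability at least $2^{-3\cdot2^m-2}$.

Apply Theorem~\ref{plant} to $F_b$ and these same bits $b$, taking for $v$
the bits of higher level. We get codewords $w_y$ for the $b_y$. Add them to
$\sigma$ to obtain $\sigma'$, and substitute them into $F_b$ to obtain $E'$.
Then $E'$ accepts with probability at least
$2^{-3\cdot2^m-6}\geq2^{-2^{m+2}}$, so $(\sigma',E')$ is a condition of height
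$m+1$. Any assignment that satisfies it agrees with $\sigma$, is accepted by
$E$ and $G$, and has $C_y=b_y$ for every $y$ of length $m$. \qed

Fortnow and Rogers~\cite{FR} showed by relativizing arguments that $\BQP$
lies in the counting class $\AWPP$ and hence in $\PP$. All classes between
$\EQP$ and $\NEXP$ coincide in our world, so their upper bound can be met
exactly while $\NP$ is easy.

\begin{corollary}
Relative to some oracle,
\[\P=\NP\neq\EQP=\BQP=\AWPP=\PP=\P^{\#\P}=\PSPACE=\EXP=\NEXP.\]
\end{corollary}

The inequality is the time hierarchy theorem. Advice does not close the gap
either.

\begin{corollary}
Relative to some oracle, $\P=\NP$ and there is a language in $\EQP$ that,
for all large input lengths $\ell$, has no classical oracle circuit with at
most $2^{\ell/2}$ wires.
\end{corollary}

Proof. We argue as Kannan~\cite{Kan} does. There are only
$2^{O(\ell2^{\ell/2})}$ such circuits, so for large $\ell$ some truth table is
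computed by none of them. An alternating machine can guess and verify the
first such table in time $2^{O(\ell)}$ with a constant number of
alternations. The resulting language is in $\AEXP^O=\EQP^O$. \qed

\subsection{An Infinite Hierarchy}
\label{infinite}

Our conditions leave enough freedom to diagonalize while we code.

\begin{theorem}
\label{inf}
There is an oracle relative to which the polynomial-time hierarchy is
infinite and $\EQP=\AEXP$.
\end{theorem}

For a set $r$ of strings of length $d\ell$, let $\Sip_{d,\ell}(r)$ be the
truth value of
\[\exists s_1\,\forall s_2\,\exists s_3\cdots(s_1s_2\cdots s_d\in r),\]
where there are $d$ quantifiers and each ranges over $\Sigma^\ell$. We regard
it as a function of $2^{d\ell}$ variables. We need the lower bound of
Yao~\cite{Yao} and H{\aa}stad~\cite{Has} for this function, and the
approximate majority circuits of Ajtai~\cite{Ajt} (see also~\cite{Vio}).

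\begin{theorem}[Yao, H{\aa}stad]
\label{sipser}
For every $d\geq2$ and every polynomial $q$, and for all large $\ell$, no
circuit of depth at most $d-1$ and size at most $2^{q(\ell)}$ computes
$\Sip_{d,\ell}$.
\end{theorem}

\begin{theorem}[Ajtai]
\label{ajtai}
For every $t$ there is a circuit on $t$ inputs, of depth three and size
polynomial in $t$, that accepts when at least $2t/3$ inputs are true and
rejects when at most $t/3$ are.
\end{theorem}

Proof of Theorem~\ref{inf}. The oracle is $O=A(\omega)\oplus R$. We build a
chain of conditions as before, and alongside it we build $R$ by finite
extensions. At stage $m$ we first put all undecided strings of length less
than $2^m$ outside $R$. Every answer of $O$ on a string of length at most
$2^m$ is then a constant or a bit of $\omega$. So Lemma~\ref{fss} gives a
circuit $C$ for $K^O$ at length $m$ that meets the bounds of
Lemma~\ref{extend}, and we apply that lemma. Whatever circuits $G$ we use,
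the limit has $\EQP^O=\AEXP^O$ by the argument for Theorem~\ref{strong}.

For each $d$ the language
$L_d=\{1^\ell\mid\Sip_{d,\ell}(R\cap\Sigma^{d\ell})\mbox{ is true}\}$ is in
level $d$ of the hierarchy relative to $O$. We have one requirement for each
$k\geq1$ and each alternating machine $M$ limited to $k-1$ alternations and
to a polynomial time bound $q$. It says that $M^O$ does not accept $L_d$ for
$d=2k+4$. If all the requirements hold, no level of the hierarchy contains
all the others.

We meet the requirements one at a time. While waiting to meet one, we use
a $G$ that always accepts. For the current requirement, wait for a stage $m$
that is large in terms of $k$ and $q$ and at which no string of length
$\ell=2^m$ or more has been decided for $R$. Let $(\sigma,E)$ be the current
condition. Put outside $R$ all undecided strings of length at most
$\max(q(\ell),d\ell)$, except those of length $d\ell$. By Lemma~\ref{fss}
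there is a circuit $D(r,\omega)$ of size at most $2^{q(\ell)+2}$ and depth at
most $2k$ that tells whether $M^O$ accepts $1^\ell$ when
$R\cap\Sigma^{d\ell}=r$.

We claim that for some $r$, a random $\omega$ satisfying $(\sigma,E)$ has
$D(r,\omega)\neq\Sip_{d,\ell}(r)$ with probability at least $1/4$. Suppose
not. Following Ajtai and Ben-Or~\cite{AB}, draw $t=2^{d\ell+7}$ such
assignments $\omega_1,\ldots,\omega_t$ independently. By Hoeffding's
inequality, for each $r$ the probability that more than a third of the
values $D(r,\omega_i)$ are wrong is at most $e^{-t/72}<2^{-2^{d\ell}}$. So one
choice of the $\omega_i$ works for every $r$. Feed the circuits
$D(\cdot,\omega_i)$ into the circuit of Theorem~\ref{ajtai}. This computes
$\Sip_{d,\ell}$ in depth at most $2k+3=d-1$ and size $2^{O(q(\ell)+d\ell)}$,
which contradicts Theorem~\ref{sipser} for large $m$.

Take an $r$ as in the claim and set $R\cap\Sigma^{d\ell}=r$. Let $G$ be the
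circuit that accepts $\omega$ when $D(r,\omega)\neq\Sip_{d,\ell}(r)$. For
large $m$ its size is at most $2^{q(2^m)+2}\leq S_{m-1}$ and its depth is at
most $2k\leq(m-1)^2$. Use this $G$ in Lemma~\ref{extend} at stage $m$. The new
condition forces $M^O$ to be wrong about $L_d$ on input $1^\ell$. \qed

\section{Conclusions}

For relativizing arguments, a collapse of the polynomial-time hierarchy to
$\P$ gives no upper bound on $\BQP$ that separates it from exponential time,
and neither does an infinite hierarchy. The same is true of $\EQP$. Together
with the world of Fortnow and Rogers, this shows that an infinite hierarchy
is consistent with both $\BQP=\P$ and $\BQP=\NEXP$.

We do not know how many more classical classes can be kept small. Bouland,
Huang, Natarajan, Shalit and Tal~\cite{BHNST} gave an oracle relative to
which $\BQP$ is not in $\IP$. Is there one where $\P=\IP$ and $\BQP=\EXP$? It
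would also be good to have $\BQP=\EXP$ in a world where the hierarchy has
exactly $k$ levels, for each $k$.

\end{document}
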